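\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\kk{\Bbbk}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\operatorname{PP}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{fthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Monomial quotients of complete intersections]{A Lefschetz theorem
for all monomial quotients of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artinian complete intersections in characteristic zero are conjectured
to have the Strong Lefschetz Property. The conjecture predicts, for
every quotient of a complete intersection, an upper bound in each degree
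on the cokernel of each power of a general linear form. We prove all of
these bounds for every quotient defined by a monomial ideal, in any
number of variables and with no restriction on the regular sequence.
Over $\ZZ$, we show that beyond the middle degree of the complete
intersection the Smith normal form entries have only small prime
factors. In three variables, the order of the cokernel of $x+y+z$ in
that range divides a product of at most six numbers of boxed plane
partitions. We also prove the conjecture itself for a family of binomial
complete intersections.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\kk$ be a field of characteristic zero, and let $f_1,\ldots,f_n$ be
a regular sequence of forms of degrees $d_1\le\cdots\le d_n$ in
$S=\kk[x_1,\ldots,x_n]$. The complete intersection
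$A=S/(f_1,\ldots,f_n)$ has top degree $e:=\sum_i(d_i-1)$, and its
Hilbert function $h$ is given by
$$
\sum_j h(j)\,q^j=\prod_{i=1}^n(1+q+\cdots+q^{d_i-1}).
$$
One says that $A$ has the Strong Lefschetz Property (SLP) if, for a
general linear form $L$, all the maps $L^k:A_{j-k}\to A_j$ have maximal
rank. The case $k=1$ is the Weak Lefschetz Property (WLP). Stanley
\cite{Stanley} and Watanabe \cite{Watanabe} proved that
$$
C:=S/(x_1^{d_1},\ldots,x_n^{d_n})
$$
has the SLP, with $L$ equal to $\ell:=x_1+\cdots+x_n$.

A central conjecture of the subject, going back to \cite{RRR}, is that
every such $A$ has the SLP. The WLP is known for $n\le3$ \cite{HMNW}.
For any $n$ and equal degrees $d$, multiplication by $L$ was recently
shown to be injective into degrees at most $(3d-1)/2$ \cite{BMMN}. The
conjecture can be restated as follows: for every homogeneous ideal $J$
containing $f_1,\ldots,f_n$, the algebra $R=S/J$ satisfies
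\begin{equation}\label{eq:bound}
\dim\,(R/L^kR)_j\le\max\{0,\ h(j)-h(j-k)\}
\qquad\text{for all } j\ge0,\ k\ge1.
\end{equation}

Monomial ideals $J$ are a natural place to test \eqref{eq:bound}. For
them $\ell$ behaves like a general linear form \cite[Prop.~2.2]{MMN}, so
a coincidence among the entries of a single integer matrix is enough to
enlarge the cokernel. Such coincidences do occur, the first example
being $(x^3,y^3,z^3,xyz)$ \cite{BK}, and they have not been classified
even for ideals with four generators in three variables \cite{MMN,BV}.
If the $d_i$ are all equal, then a monomial ideal $J$ as above contains
the powers $x_i^{d_i}$, and \eqref{eq:bound} follows from the theorem of
Stanley and Watanabe. For unequal degrees this argument breaks down. For
instance, $(x^a,y^a,z^a,xyz)$ contains the regular sequence
$$
xyz,\quad y^a-x^a,\quad z^a-x^a,
$$
but for $a>3$ it contains no cube of a variable.

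Our main result is that \eqref{eq:bound} holds for every monomial ideal.

\begin{thm}\label{t:main}
Let $J\subset S$ be a monomial ideal containing a regular sequence of
forms of degrees $d_1,\ldots,d_n$, and let $R=S/J$.
\begin{enumerate}
\item[(i)] For all $j\ge 0$ and $k\ge1$,
$$
\dim\,(R/\ell^kR)_j\le\max\{0,\ h(j)-h(j-k)\}.
$$
\item[(ii)] The map $\ell^k:R_{j-k}\to R_j$ is surjective whenever
$2j-k\ge e$.
\item[(iii)] As a graded $\kk[\ell]$-module, $R$ is a quotient of $C$.
\end{enumerate}
\end{thm}

Every Artinian monomial ideal contains a regular sequence of length $n$,
and the smallest possible $d_i$ is the least $d$ for which the
generators of degree at most $d$ generate an ideal of height at least
$i$. So Theorem~\ref{t:main} applies to all Artinian monomial algebras.
Hausel \cite{Hausel} proved injectivity in the lower half of the degrees
for level monomial algebras, and part~(ii) is a counterpart for
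surjectivity. Part~(i) is in the spirit of the hyperplane restriction
theorems of Green \cite{Green} and, for ideals containing given powers
of the variables, of Gasharov \cite{Gasharov}. The
Eisenbud--Green--Harris conjecture, for which a proof is given in
\cite{EGH}, also compares quotients of $A$ with quotients of $C$. That
comparison does not control the cokernel of $\ell$; see
Remark~\ref{r:lpp}.

The proof has two steps. We first cut $R$ into at most $n!$ pieces, each
a quotient of a shifted monomial complete intersection
(Lemma~\ref{l:tree}). We then construct an explicit injection from the
Jordan blocks of all these complete intersections to the Jordan blocks
of $C$ (Lemma~\ref{l:inj}).

The first step works over the integers. Write $R_\ZZ$ for the quotient
of $\ZZ[x_1,\ldots,x_n]$ by the monomials of $J$. For trivariate
monomial complete intersections, Li and Zanello \cite{LZ} showed that
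the determinant of the middle multiplication map counts plane partitions
in a box. Chen, Guo, Jin and Liu \cite{CGJL} explained this bijectively
and related the Smith normal forms in the other degrees to the middle
one. The characteristics in which a monomial complete intersection has
the WLP are now known in any number of variables \cite{KMRR}. For other
monomial ideals large primes can appear (Example~\ref{ex:eleven}). Our
next two results show that they disappear in the range of
Theorem~\ref{t:main}(ii).

\begin{thm}\label{t:snf}
With $J$ as in Theorem~\ref{t:main}, assume $2j-k\ge e$. Then the
cokernel of $\ell^k:(R_\ZZ)_{j-k}\to(R_\ZZ)_j$ is finite, and every
prime dividing its order is at most $j$. In particular, this map is
surjective over every field of characteristic $p>j$.
\end{thm}

Let $\PP(a,b,c)$ be the number of plane partitions inside an
$a\times b\times c$ box.

\begin{thm}\label{t:pp}
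With $J$ as in Theorem~\ref{t:main}, assume $n=3$ and $2j>e$. Then the
order of the cokernel of $\ell:(R_\ZZ)_{j-1}\to(R_\ZZ)_j$ divides a
product of at most six numbers $\PP(a,b,c)$, each with $a+b+c\le j+1$.
\end{thm}

We do not prove the conjecture for arbitrary complete intersections.
Theorem~\ref{t:main} shows only that no monomial quotient can contradict
it. Our last result does prove it for one family, which includes the
regular sequence displayed above.

\begin{thm}\label{t:bin}
Let $f_1$ be any nonconstant monomial. For $2\le i\le n$ let
$f_i=x_i^{a_i}-m_i$, where $m_i$ is a monomial of degree $a_i\ge1$ in
$x_1,\ldots,x_{i-1}$. Then $S/(f_1,\ldots,f_n)$ is a complete
intersection with the SLP.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\lambda\in\NN^n$ we write $|\lambda|$ for the sum of its entries.
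Put $D_s:=d_s-1$ and $D:=(D_1,\ldots,D_n)$, so that $|D|=e$.

\subsection*{Cutting $R$ into boxes}

The regular sequence is used only through the following observation.

\begin{lemma}\label{l:support}
Let $1\le s\le n$. For any $s-1$ of the variables, $J$ contains a
monomial of degree at most $d_s$ that involves none of them.
\end{lemma}

\begin{proof}
Since $J$ is a monomial ideal, every monomial occurring in
$f_1,\ldots,f_s$ lies in $J$, and it has degree at most $d_s$. If each
of these monomials involved one of the given variables, then
$(f_1,\ldots,f_s)$ would have height at most $s-1$.
\end{proof}

We now split $R_\ZZ$ along such monomials, one variable at a time.
Splittings of this kind are familiar from the construction of Stanley
decompositions \cite{SW}. What matters here is the record of degrees
that we keep along the way.

\begin{defn}
A \emph{node of depth $s$}, for $0\le s\le n$, consists of a vector
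$u\in\NN^n$, distinct indices $v_1,\ldots,v_s\in\{1,\ldots,n\}$, and
integers $b_1,\ldots,b_s\ge0$. Its \emph{module} is the ideal generated
by $x^u$ in the ring
$$
R_\ZZ\big/\big(x_{v_i}^{\,u_{v_i}+b_i+1}:1\le i\le s\big).
$$
\end{defn}

This module has a $\ZZ$-basis consisting of the monomials
$x^\lambda\notin J$ with $\lambda\ge u$ and
$\lambda_{v_i}\le u_{v_i}+b_i$ for $1\le i\le s$.

We build a rooted tree of nodes. The root has depth $0$ and $u=0$, so
its module is $R_\ZZ$. Given a node of depth $s-1<n$, use
Lemma~\ref{l:support} to choose a monomial $x^\alpha\in J$ of degree at
most $d_s$ that involves none of $x_{v_1},\ldots,x_{v_{s-1}}$. List the
indices $w$ with $\alpha_w>u_w$ as $w_1,\ldots,w_p$; none of them is
among $v_1,\ldots,v_{s-1}$. The node gets $p$ children. The $i$-th child
keeps $v_1,\ldots,v_{s-1}$ and $b_1,\ldots,b_{s-1}$, has
$$
v_s:=w_i,\qquad b_s:=\alpha_{w_i}-u_{w_i}-1,
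$$
and has the vector $u^{(i)}$ obtained from $u$ by raising the entries
in positions $w_1,\ldots,w_{i-1}$ to the corresponding entries of
$\alpha$. We label the edge to this child with the increase in degree,
$$
t_s:=|u^{(i)}|-|u|=\sum_{g<i}(\alpha_{w_g}-u_{w_g}).
$$

A \emph{leaf} will mean a node of depth $n$ in this tree. There are at
most $n!$ leaves, since $p\le n-s+1$. Each leaf comes with its vector
$u$, its ordering $v_1,\ldots,v_n$ of the indices, its vector
$b=(b_1,\ldots,b_n)$, and the labels $t=(t_1,\ldots,t_n)$ on the path
from the root. Its \emph{box} is the monomial complete intersection
$$
Q_b:=\ZZ[x_1,\ldots,x_n]/(x_{v_1}^{b_1+1},\ldots,x_{v_n}^{b_n+1}).
$$
As usual, $Q_b(-|u|)$ denotes $Q_b$ with its degrees raised by $|u|$.

\begin{lemma}\label{l:tree}
The tree has the following properties.
\begin{enumerate}
\item[(a)] $R_\ZZ$ has a filtration by monomial ideals with one factor
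for each leaf, and that factor is a quotient of $Q_b(-|u|)$.
\item[(b)] The intervals $[t_s,\,t_s+b_s]$ belonging to the children of
one node of depth $s-1$ are pairwise disjoint.
\item[(c)] Every leaf satisfies $|t|=|u|$ and $2|u|+|b|\le e$. For
$1\le s\le n$ it satisfies $t_s+b_s\le D_s$ and
\begin{equation}\label{eq:key}
\sum_{i>s}(D_i-2t_i-b_i)\ \ge\ t_s.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M$ be the module of a node of depth $s-1<n$. Define $u^{(p+1)}$
by the same rule as $u^{(1)},\ldots,u^{(p)}$, and let $M_i\subseteq M$
be the submodule generated by $x^{u^{(i)}}$. Then
$$
M=M_1\supseteq M_2\supseteq\cdots\supseteq M_{p+1}=0,
$$
because $x^\alpha$ divides $x^{u^{(p+1)}}$. In particular, $M=0$ if
$p=0$. A basis monomial $x^\lambda$ of $M_i$ lies outside $M_{i+1}$
exactly when $\lambda_{w_i}<\alpha_{w_i}$. Hence $M_i/M_{i+1}$ is the
module of the $i$-th child. Refining repeatedly, we filter $R_\ZZ$ by
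the modules of the leaves. The module of a leaf is generated by $x^u$
and is annihilated by every $x_{v_s}^{b_s+1}$.

(b) For the $i$-th child, $t_s+b_s+1=\sum_{g\le i}(\alpha_{w_g}-u_{w_g})$.
This is the value of $t_s$ for the next child.

(c) Fix a leaf, with vector $u$. The entry in position $v_s$ is not
changed at step $s$ or at any later step. So if the path takes the
$i$-th child at step $s$, then $b_s+u_{v_s}=\alpha_{w_i}-1$, while
$t_s\le\sum_{g<i}\alpha_{w_g}$. Therefore
\begin{equation}\label{eq:step}
t_s+b_s+u_{v_s}\le|\alpha|-1\le D_s.
\end{equation}
This gives $t_s+b_s\le D_s$. The equality $|t|=|u|$ holds by the
definition of the labels, and summing \eqref{eq:step} over all $s$ gives
$2|u|+|b|\le e$.

Steps $s,s+1,\ldots,n$ raise only entries in the positions
$v_{s+1},\ldots,v_n$, so
$$
\sum_{i>s}u_{v_i}\ \ge\ \sum_{i\ge s}t_i.
$$
Together with \eqref{eq:step}, this yields
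$$
\sum_{i>s}(D_i-2t_i-b_i)\ \ge\ \sum_{i>s}(u_{v_i}-t_i)\ \ge\ t_s,
$$
which is \eqref{eq:key}.
\end{proof}

\begin{example}\label{ex:tree}
Let $J=(x^a,y^a,z^a,xyz)$ with $a\ge3$, so that $D=(2,a-1,a-1)$ and
$e=2a$. Split first along $xyz$ and then along powers of the variables,
in alphabetical order. There are three leaves:
$$
\begin{array}{c|c|c|c|c}
x^u & (x_{v_1},x_{v_2},x_{v_3}) & b & t & 2|u|+|b|\\
\hline
1  & (x,y,z) & (0,a-1,a-1) & (0,0,0) & 2a-2\\
x  & (y,x,z) & (0,a-2,a-1) & (1,0,0) & 2a-1\\
xy & (z,x,y) & (0,a-2,a-2) & (2,0,0) & 2a
\end{array}
$$
\end{example}

\subsection*{Matching the Jordan blocks}

For $i\le i'$, the \emph{string} $[i,i']$ is the cyclic graded
$\kk[\ell]$-module that has dimension one in degrees $i,\ldots,i'$ and
is zero in the other degrees. Every finite-dimensional graded
$\kk[\ell]$-module $M$ is a direct sum of strings, and
\begin{equation}\label{eq:count}
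\dim\,(M/\ell^kM)_j=\#\{\text{strings $[i,i']$ of $M$}:\
j-k<i\le j\le i'\}.
\end{equation}
Let $\ell$ act on a tensor product as $\ell\otimes1+1\otimes\ell$. In
characteristic zero, the Clebsch--Gordan rule says that
\begin{equation}\label{eq:cg}
[0,\beta]\otimes[0,\gamma]\ \cong
\bigoplus_{i=0}^{\min(\beta,\gamma)}[i,\ \beta+\gamma-i].
\end{equation}

\begin{defn}
Let $b\in\NN^n$. A vector $\mu\in\NN^n$ is a \emph{$b$-ballot sequence}
if
$$
\mu_s\le b_s\qquad\text{and}\qquad
\mu_s\le\sum_{i>s}(b_i-2\mu_i)\qquad\text{for }1\le s\le n.
$$
\end{defn}

We have $Q_b\otimes\kk\cong[0,b_1]\otimes\cdots\otimes[0,b_n]$. Applying
\eqref{eq:cg} to the factors from right to left gives
\begin{equation}\label{eq:box}
Q_b\otimes\kk\ \cong
\bigoplus_{\mu\ \text{$b$-ballot}}\big[\,|\mu|,\ |b|-|\mu|\,\big].
\end{equation}
This is the linear version of the symmetric chain decomposition of a
product of chains \cite{BTK}; see also \cite{JLMO} for Gr\"obner bases
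of the corresponding quotients. In particular, the strings of $C$ are
$[\,|\nu|,\,e-|\nu|\,]$, where $\nu$ runs over the $D$-ballot sequences.

\begin{lemma}\label{l:inj}
Consider all pairs consisting of a leaf and a $b$-ballot sequence $\mu$,
where $b$ is the vector of that leaf. Sending such a pair to
$\nu:=t+\mu$ defines an injection into the set of $D$-ballot sequences.
The string of $Q_b(-|u|)\otimes\kk$ indexed by $\mu$ starts in the same
degree as the string of $C$ indexed by $\nu$, and it ends no later.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:tree}(c) we have $\nu_s\le t_s+b_s\le D_s$ and
$$
\sum_{i>s}(D_i-2\nu_i)
=\sum_{i>s}(D_i-2t_i-b_i)+\sum_{i>s}(b_i-2\mu_i)
\ \ge\ t_s+\mu_s=\nu_s.
$$
So $\nu$ is a $D$-ballot sequence.

To recover the pair from $\nu$, walk down from the root. By
Lemma~\ref{l:tree}(b), the child taken at step $s$ is the only one whose
interval $[t_s,t_s+b_s]$ contains $\nu_s$. This determines the leaf, and
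then $\mu=\nu-t$.

Finally, the string indexed by $\mu$ starts in degree
$|u|+|\mu|=|\nu|$. It ends in degree
$$
|u|+|b|-|\mu|=2|u|+|b|-|\nu|\le e-|\nu|,
$$
again by Lemma~\ref{l:tree}(c).
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}, parts (i) and (ii)}
We prove the two parts together.

\begin{fthm}
For all $j\ge0$ and $k\ge1$ one has
$\dim\,(R/\ell^kR)_j\le\max\{0,\,h(j)-h(j-k)\}$, and
$(R/\ell^kR)_j=0$ if $2j-k\ge e$.
\end{fthm}

\begin{proof}
Let $N$ be the direct sum of the modules $Q_b(-|u|)\otimes\kk$ over all
leaves. The functor $M\mapsto M/\ell^kM$ is right exact, so
Lemma~\ref{l:tree}(a) gives the first inequality in
$$
\dim\,(R/\ell^kR)_j\ \le\ \dim\,(N/\ell^kN)_j\ \le\
\dim\,(C/\ell^kC)_j.
$$
The second follows from Lemma~\ref{l:inj} and \eqref{eq:count}. Since
$C$ has the SLP with respect to $\ell$, the last dimension equals
$\max\{0,\,h(j)-h(j-k)\}$.

If a string $[i,e-i]$ of $C$ is counted in \eqref{eq:count}, then
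$i>j-k$ and $e-i\ge j$, so $e>2j-k$. Hence all three dimensions are zero
when $2j-k\ge e$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}, part (iii)}
It remains to prove the following.

\begin{fthm}
There is a surjection $C\to R$ of graded $\kk[\ell]$-modules.
\end{fthm}

\begin{proof}
By part~(i) with $k=1$ and \eqref{eq:count}, the number of strings
starting in a given degree $i$ is no larger for $R$ than for $C$. If
$[i,i']$ is a string of $R$, then $(R/\ell^kR)_{i'}\ne0$ for $k=i'-i+1$.
By part~(ii) we get $2i'-k<e$, that is, $i'\le e-i$. So we may assign to
the strings $[i,i']$ of $R$ distinct strings $[i,e-i]$ of $C$, each of
which maps onto its partner. Send the remaining strings of $C$ to zero.
\end{proof}

\begin{remark}
All the bounds in part~(i) are attained by $R=C$, but much smaller
algebras can attain them for $k=1$. Take $J$ as in
Example~\ref{ex:tree}, with $a$ odd. Then $xy(x+y)$ divides
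$(x+y)^a-x^a-y^a$, so
$$
R/\ell R\cong\kk[x,y]/(xy(x+y),\,x^a,\,y^a).
$$
Its Hilbert function is $1,2,3,\ldots,3,1$, ending in degree $a=e/2$,
and this equals the bound in every degree. Using only the pure powers in
$J$, one would obtain surjectivity from about degree $3a/2$ on, instead
of from degree $a+1$.
\end{remark}

\begin{remark}\label{r:lpp}
The cokernel of $\ell$ is not bounded by the one for the lex-plus-powers
ideal with the same Hilbert function. For $a=3$ in the previous remark,
that ideal contains $x^3,y^3,z^3,x^2y$, and these four monomials span
all cubics modulo $\ell$. However, $(R/\ell R)_3\ne0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{t:snf} and \ref{t:pp}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Assume $2j-k\ge e$. For a leaf, put $j':=j-|u|$. By
Lemma~\ref{l:tree}(c),
\begin{equation}\label{eq:range}
j'\le j\qquad\text{and}\qquad 2j'-k\ge|b|.
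\end{equation}
By Lemma~\ref{l:tree}(a) and right exactness, the group
$(R_\ZZ/\ell^kR_\ZZ)_j$ has a filtration whose factors are quotients of
the groups $(Q_b/\ell^kQ_b)_{j'}$, one for each leaf. If these groups
are finite, its order therefore divides the product of their orders.
Both theorems are thus reduced to a single box.

\subsection*{Proof of Theorem~\ref{t:snf}}
The claim is the following.

\begin{fthm}
If $2j-k\ge e$, then $(R_\ZZ/\ell^kR_\ZZ)_j$ is finite, and its order
has no prime factor greater than $j$.
\end{fthm}

\begin{proof}
Fix a leaf and put $\beta:=|b|$. We use the usual $\mathfrak{sl}_2$
action on $Q_b$, as in \cite{Watanabe}. Let $E$ be multiplication by
$\ell$. For a nonzero monomial $m=\prod_sx_{v_s}^{\lambda_s}$ of $Q_b$,
put
$$
F(m):=\sum_{s:\,\lambda_s>0}\lambda_s(b_s+1-\lambda_s)\,m/x_{v_s}.
$$
Both operators are defined over $\ZZ$, and $EF-FE$ acts in degree $i$ as
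$2i-\beta$. Over $\QQ$, the module $Q_b$ is a sum of irreducible
representations. On one that occupies the degrees $r,\ldots,\beta-r$, the
operator $EF$ acts in degree $i$ as $(i-r)(\beta-r-i+1)$.

Suppose that this representation meets degree $j'$. Then
$0\le r\le\beta-j'\le j'-k$ by \eqref{eq:range}, and $E^kF^k$ acts on
its degree $j'$ part as
$$
\prod_{i=j'-k+1}^{j'}(i-r)(\beta-r-i+1).
$$
Here $1\le i-r\le j'$ and $1\le\beta-r-i+1\le\beta-j'+k\le j'$. So the
determinant of $E^kF^k$ on $(Q_b)_{j'}$ is a product of integers between
$1$ and $j$. The group $(Q_b/\ell^kQ_b)_{j'}$ is a quotient of the
cokernel of $E^kF^k$, so its order divides this determinant.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:pp}}
We use the theorem of Li and Zanello \cite{LZ}, in the form given in
\cite[Thm.~1.2]{CGJL}: for positive integers $a,b,c$, multiplication by
$x+y+z$ on $\ZZ[x,y,z]/(x^{a+b},y^{a+c},z^{b+c})$, from degree $a+b+c-2$
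to degree $a+b+c-1$, has determinant $\pm\PP(a,b,c)$. From it we deduce
the following.

\begin{fthm}
If $n=3$ and $2j>e$, then the order of $(R_\ZZ/\ell R_\ZZ)_j$ divides a
product of at most six numbers $\PP(a,b,c)$ with $a+b+c\le j+1$.
\end{fthm}

\begin{proof}
There are at most six leaves. Write the box of one of them as
$Q=\ZZ[x,y,z]/(x^X,y^Y,z^Z)$. By \eqref{eq:range} with $k=1$, we have
$X+Y+Z\le2j'+2$. Increasing $X$ replaces $(Q/\ell Q)_{j'}$ by a group
that maps onto it, so we may assume $X+Y+Z=2j'+2$.

Suppose one of the exponents, say $X$, exceeds $j'$. Then $Y+Z-2<j'$.
Since $Q/\ell Q$ is a quotient of $\ZZ[y,z]/(y^Y,z^Z)$, it is zero in
degree $j'$. Otherwise the integers
$$
a:=j'+1-Z,\qquad b:=j'+1-Y,\qquad c:=j'+1-X
$$
are positive, with $(X,Y,Z)=(a+b,a+c,b+c)$ and $a+b+c=j'+1\le j+1$. In
this case $(Q/\ell Q)_{j'}$ has order $\PP(a,b,c)$.
\end{proof}

\begin{example}\label{ex:eleven}
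The range in these two theorems cannot be enlarged, even if the cokernel
is assumed to be finite. Let $J=(x^5,y^6,z^8,xy^4z^3)$. The pure powers
give $e=16$. Take $k=1$ and $j=8$, so that $2j-k=e-1$. After setting
$z=-x-y$, the cokernel is generated by $x^4y^4$ and $x^3y^5$, with
relation matrix
$$
\begin{pmatrix}70&56\\ 1&3\end{pmatrix}.
$$
Its order is $154=2\cdot7\cdot11$, and $11>j$. By MacMahon's product
formula, $11$ divides no $\PP(a,b,c)$ with $a+b+c\le9$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{t:bin}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We remove one variable at a time. The inductive step depends on an
integer $r\ge0$. For $r=0$ it is a case of the theorem of Harima and
Watanabe on free extensions \cite{HW}, and for $r=1$ it is essentially
the theorem on cohomological blow-ups in \cite{IMMSW}.

\begin{fthm}
If $f_1$ is a nonconstant monomial, and $f_i=x_i^{a_i}-m_i$ for $i\ge2$
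with $m_i$ a monomial of degree $a_i\ge1$ in $x_1,\ldots,x_{i-1}$, then
$A=S/(f_1,\ldots,f_n)$ is a complete intersection with the SLP.
\end{fthm}

\begin{proof}
At a common zero of the $f_i$, some variable vanishes. If $x_i=0$ with
$i\ge2$, then $m_i=0$, so an earlier variable vanishes. Hence $x_1=0$,
and then $x_2,\ldots,x_n$ vanish in turn. So $A$ is a complete
intersection. Let $e$ be its top degree.

We use induction on $n$, the case $n=1$ being clear. Put
$$
T:=\kk[x_1,\ldots,x_{n-1}]/(f_2,\ldots,f_{n-1}),
$$
and write $y,a,m$ for $x_n,a_n,m_n$. Using the relation $y^a=m$, we may
assume $f_1=gy^r$, where $0\le r<a$ and $g$ is a monomial in
$x_1,\ldots,x_{n-1}$. As a $T$-module,
$$
A=\bigoplus_{0\le i<r}y^i\,T/(gm)\ \oplus\bigoplus_{r\le i<a}y^i\,T/(g).
$$
The algebra $T/(gm)$ has top degree $e-r+1$. The algebra $T/(g)$ is zero
if $g=1$, and otherwise has top degree $e-r-a+1$. By induction, both
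have the SLP with respect to a general linear form $L\in T$.

For $\varepsilon\ne0$, write multiplication by $L+\varepsilon y$ using
the generators $(\varepsilon y)^i$ of the summands. The parameter
$\varepsilon$ then appears only in the map from the last summand to the
first, which is multiplication by $\varepsilon^am$. Call this operator
$U_\varepsilon$; it is also defined for $\varepsilon=0$.

The summands with $i\ge r$ form a $U_0$-stable subspace. This subspace
and the quotient by it are
$$
\big(T/(g)\otimes\kk[y]/(y^{a-r})\big)(-r)
\qquad\text{and}\qquad
T/(gm)\otimes\kk[y]/(y^r),
$$
and $U_0$ acts on each as $L+y$. When they are nonzero, they occupy the
degrees $r,\ldots,e-r$ and $0,\ldots,e$, respectively. By \eqref{eq:cg},
each is a sum of strings of the form $[i,e-i]$. Thus, for every
$i\le e/2$, the map $U_0^{e-2i}$ from degree $i$ to degree $e-i$ is
bijective on both, and hence on $A$. The determinants of the maps
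$U_\varepsilon^{e-2i}$ are therefore nonzero polynomials in
$\varepsilon$. For any $\varepsilon\ne0$ that is a root of none of them,
$A$ has the SLP with respect to $L+\varepsilon y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{question}
If a monomial ideal contains a regular sequence of degrees
$d_1,\ldots,d_n$, does it contain one of the same degrees whose quotient
has the SLP? This statement lies between Theorem~\ref{t:main} and the
full conjecture.
\end{question}

\begin{question}
Does Theorem~\ref{t:main}(iii) hold over fields of every characteristic?
\end{question}

\begin{question}
Does \eqref{eq:bound} hold for all ideals generated by binomials?
\end{question}

\begin{thebibliography}{99}

\bibitem{BMMN}
M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig and U.~Nagel, \emph{Lefschetz
properties of complete intersections and maximal variation of hyperplane
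sections}, arXiv:2610.25521.

\bibitem{BV}
M.~D.~Booth and A.~Vraciu, \emph{A family of matrices detecting the weak
Lefschetz property for monomial almost complete intersections in three
variables}, arXiv:2612.00554.

\bibitem{BK}
H.~Brenner and A.~Kaid, \emph{Syzygy bundles on $\mathbb{P}^2$ and the
weak Lefschetz property}, Illinois J. Math. \textbf{51} (2007).

\bibitem{BTK}
N.~G.~de Bruijn, C.~van Ebbenhorst Tengbergen and D.~Kruyswijk,
\emph{On the set of divisors of a number}, Nieuw Arch. Wiskunde (2)
\textbf{23} (1951).

\bibitem{CGJL}
C.~Chen, A.~Guo, X.~Jin and G.~Liu, \emph{Trivariate monomial complete
intersections and plane partitions}, J. Commut. Algebra \textbf{3}
(2011).

\bibitem{Gasharov}
V.~Gasharov, \emph{Green and Gotzmann theorems for polynomial rings with
restricted powers of the variables}, J. Pure Appl. Algebra \textbf{130}
(1998).

\bibitem{Green}
M.~Green, \emph{Restrictions of linear series to hyperplanes, and some
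results of Macaulay and Gotzmann}, Lecture Notes in Math. \textbf{1389},
Springer, 1989.

\bibitem{HMNW}
T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe, \emph{The weak and
strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra
\textbf{262} (2003).

\bibitem{HW}
T.~Harima and J.~Watanabe, \emph{The finite free extension of Artinian
$K$-algebras with the strong Lefschetz property}, Rend. Sem. Mat. Univ.
Padova \textbf{110} (2003).

\bibitem{Hausel}
T.~Hausel, \emph{Quaternionic geometry of matroids}, Cent. Eur. J. Math.
\textbf{3} (2005).

\bibitem{IMMSW}
A.~Iarrobino, P.~Macias Marques, C.~McDaniel, A.~Seceleanu and
J.~Watanabe, \emph{Cohomological blowups of graded Artinian Gorenstein
algebras along surjective maps}, Int. Math. Res. Not. (2023).

\bibitem{JLMO}
F.~Jonsson Kling, S.~Lundqvist, F.~Mohammadi and M.~Orth, \emph{The
Gr\"obner basis for powers of a general linear form in a monomial
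complete intersection}, arXiv:2506.24028.

\bibitem{KMRR}
A.~Kyomuhangi, E.~Marangone, C.~Raicu and E.~Reed, \emph{Lefschetz
properties for monomial complete intersections}, arXiv:2609.09534.

\bibitem{LZ}
J.~Li and F.~Zanello, \emph{Monomial complete intersections, the weak
Lefschetz property and plane partitions}, Discrete Math. \textbf{310}
(2010).

\bibitem{MMN}
J.~Migliore, R.~M.~Mir\'o-Roig and U.~Nagel, \emph{Monomial ideals,
almost complete intersections and the weak Lefschetz property}, Trans.
Amer. Math. Soc. \textbf{363} (2011).

\bibitem{EGH}
OpenAI, \emph{Commuting division-coefficient forms and the Artinian
Eisenbud--Green--Harris conjecture}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{RRR}
L.~Reid, L.~G.~Roberts and M.~Roitman, \emph{On complete intersections
and their Hilbert functions}, Canad. Math. Bull. \textbf{34} (1991).

\bibitem{Stanley}
R.~P.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the
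Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980).

\bibitem{SW}
B.~Sturmfels and N.~White, \emph{Computing combinatorial decompositions
of rings}, Combinatorica \textbf{11} (1991).

\bibitem{Watanabe}
J.~Watanabe, \emph{The Dilworth number of Artinian rings and finite
posets with rank function}, Adv. Stud. Pure Math. \textbf{11} (1987).

\end{thebibliography}

\end{document}
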